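\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\subs}{\subseteq}

\begin{document}
\title{Sharp bounds for discrete multilinear maximal operators associated to simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in all sufficiently high dimensions $d$, the discrete bilinear maximal operator associated to a non-degenerate triangle in $\Z^d$ maps $\ell^{p_1}\times\ell^{p_2}$ to $\ell^r$, with $1/r=1/p_1+1/p_2$, if and only if $p_1,p_2>d/(d-2)$. For $k$-simplices with $k\geq3$ we show that the analogous statement is false, and that the threshold for $\ell^p\times\cdots\times\ell^p\to\ell^{p/k}$ boundedness is $1/p=1-2(k-1)/d+O_k(d^{-2})$.
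\end{abstract}
\maketitle

\setlength{\parskip}{3pt}

\section{Introduction}

\subsection{The discrete spherical maximal operator}
For $d\geq5$, $\la\in\sqrt\N$ and $f:\Z^d\to\R$, let $A_\la f(x)$ be the average of $f(x+y)$ over the lattice points with $|y|=\la$, and put $A_*f=\sup_\la|A_\la f|$. Magyar, Stein and Wainger \cite{MSW} proved that
\begin{equation}\label{msw}
\|A_*f\|_p\leq C_{p,d}\|f\|_p
\end{equation}
holds exactly when $p>d/(d-2)$. All norms are taken on $\Z^d$ unless we indicate otherwise.

\subsection{Multilinear maximal operators associated to simplices}
Let $\Delta=\{v_0=0,v_1,\dots,v_k\}\subs\Z^d$ be a non-degenerate $k$-simplex, so that $v_1,\dots,v_k$ are linearly independent. For $\la\in\sqrt\N$ let $S_{\la\Delta}$ be the set of $(y_1,\dots,y_k)\in\Z^{dk}$ with $y_i\cdot y_j=\la^2\,v_i\cdot v_j$ for all $i,j$. Define
\[
A_\la(f_1,\dots,f_k)(x)=\frac1{|S_{\la\Delta}|}\sum_{S_{\la\Delta}}f_1(x+y_1)\cdots f_k(x+y_k),
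\qquad A_*(f_1,\dots,f_k)=\sup_\la|A_\la(f_1,\dots,f_k)|,
\]
where only those $\la$ with $S_{\la\Delta}\neq\emptyset$ are used.

The size of $S_{\la\Delta}$ is known from work of Raghavan \cite{R} and Kitaoka \cite{K}, see also \cite{M}. Suppose that $d\geq2k+3$, that $N$ is large, and that $T$ is an integral symmetric $k\times k$ matrix with $N^{-2}T$ in a fixed compact set of positive definite matrices. Then
\begin{equation}\label{kit}
\#\{(y_1,\dots,y_k)\in\Z^{dk}:(y_i\cdot y_j)_{i,j}=T\}\asymp N^{k(d-k-1)}.
\end{equation}

Cook, Lyall and Magyar \cite{CLM} studied the estimate
\begin{equation}\label{goal}
\|A_*(f_1,\dots,f_k)\|_r\leq C\|f_1\|_{p_1}\cdots\|f_k\|_{p_k},\qquad \frac1r=\frac1{p_1}+\cdots+\frac1{p_k},\quad 1\leq p_j\leq\infty.
\end{equation}
Their example confines $(1/p_1,\dots,1/p_k)$ to the cube $[0,1-2/d)^k$, while the largest cube on which they prove \eqref{goal} has side $1-k(k+1)/d+O_k(d^{-2})$. This leaves open whether $p_j>d/(d-2)$ is the only restriction. We answer this question for every $k$ in high dimensions.

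\section{Main results}

For triangles there is no further restriction.

\begin{thm}\label{T1}
There is an absolute constant $d_0$ with the following property. If $d\geq d_0$ and $\Delta=\{0,v_1,v_2\}\subs\Z^d$ is a non-degenerate triangle, then \eqref{goal} holds if and only if $p_1,p_2>d/(d-2)$.
\end{thm}

In particular $r$ may be any exponent larger than $d/(2d-4)$, far below the Banach range. For larger simplices a second obstruction appears, and we locate it up to an error $O_k(d^{-2})$.

\begin{thm}\label{T2}
For each $k\geq3$ there is a constant $C_k$ such that the following holds for all $d\geq C_k$ and all non-degenerate $k$-simplices $\Delta\subs\Z^d$.
\begin{itemize}
\item[(i)] If $1/p_j<1-2(k-1)/d-C_k/d^2$ for all $j$, then \eqref{goal} holds.
\item[(ii)] If $1/p_j>1-2(k-1)/d+C_k/d^2$ for all $j$, then \eqref{goal} fails.
\end{itemize}
\end{thm}

Thus, for $d$ large in terms of $k$, the operator is bounded on the whole cube $[0,1-2/d)^k$ precisely when $k\leq2$. The value of $d_0$ given by our proof is very large and we have not tried to reduce it. We do not settle the low dimensions, or the exact region when $k\geq3$.

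For triangles, the range obtained in \cite{CLM} is $p_1,p_2>\frac m{m-1}\cdot\frac d{d-2}$ for integers $m\geq2$ with $d\geq4m+3$. Anderson, Kumchev and Palsson \cite{AKP} treated equilateral triangles for $d\geq9$ and $r>\max\{32/(d+8),(d+4)/(d-2)\}$. Lyall, Magyar, Newman and Woolfitt \cite{LMNW} proved an $\ell^2\times\cdots\times\ell^2\to\ell^2$ bound for $d\geq2k+3$. For $\ell^p$-improving estimates at a fixed radius see \cite{AKP2,HY,PSm}, and for the continuous operators see \cite{CLM,IPP,PS}.

The method of \cite{CLM} is a pointwise bound by spherical maximal functions, which loses once for the supremum in $\la$ and once more for the side of the triangle opposite to $x$. Theorem \ref{T1} rests on the fact that this side determines $\la$, so that the two losses do not accumulate. To exploit this we split the sets involved according to their concentration on arithmetic progressions. The critical case is then handled by the discrete Strichartz estimate of Bourgain and Demeter \cite{BD}.

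Several of our tools come from elsewhere. Fractions with prime denominators were used in discrete restriction theory by Hu and Li \cite{HL}, and our estimate for one side modulo a prime is a standard finite field bound, compare \cite{IR}. Space-time estimates were applied to pinned distances in $\R^d$ in \cite{IL}. The count of affinely independent tuples in Section \ref{Shinge} is of a kind familiar from incidence geometry \cite{AS}, and the moment argument in Section \ref{Smain} is in the spirit of \cite{CF}. The example for Theorem \ref{T2} (ii) is a lattice version of Lenz's configuration, see \cite{E}.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$, and $\E$ for an average. Constants implied by $\ls$, $\asymp$ and $O(\cdot)$ may depend on $d$, $\Delta$, the exponents and an arbitrarily small $\eps>0$, while $O_k(\cdot)$ depends only on $k$. The letter $P$ denotes a prime, and $B\subs\Z^d$ is a cube of side $\asymp N$. Estimates at a single scale $N$ are trivial for bounded $N$, so in proving them we take $N$ large. For $w\in\Z^d\setminus\{0\}$ we put $\langle w\rangle=|w|/\gcd(w)$. In Sections \ref{S3} and \ref{Ssingle}--\ref{Smulti} we assume $k=2$ and $d\geq d_0$, and write
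\[
a=(a_1,a_2,a_3)=(|v_1|^2,|v_2|^2,|v_1-v_2|^2),\qquad Y(x,y,z)=(|x-y|^2,|x-z|^2,|y-z|^2).
\]

\section{Proof of Theorem \ref{T1}}\label{S3}

The necessity of the conditions is checked in Section \ref{Sex}. Sufficiency follows from two propositions, the first of which is an endpoint estimate at one scale. Given a function $n:B\to\N\cap(N^2/4,N^2]$, call $(x,y,z)\in B^3$ a \emph{triangle} if $Y(x,y,z)=n(x)a$. Let $\TT(E_1,E_2)$ be the number of triangles in $B\times E_1\times E_2$.

\begin{propn}\label{P1}
For all such functions $n$ and all $E_1,E_2\subs B$ one has
\[\TT(E_1,E_2)\ls N^{d-2}(|E_1||E_2|)^{1-2/d}.\]
\end{propn}

The second treats all large scales at once. By the one-third trick there are $3^d$ dyadic grids in $\Z^d$ and a power of two $C_0$ such that, for $N$ a power of two, every ball of radius $N\max|v_i|$ lies in a cube of side $C_0N$ from one of the grids. Fix a grid. A cube $R$ of side $C_0N$ in it has \emph{scale} $N$. For finite non-empty sets $E_1,E_2$ and $x\in R$ put
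\[
T_R(x)=\frac{N^6}{|R|^2}\max_{N^2/4<n\leq N^2}\#\{(y,z)\in(E_1\cap R)\times(E_2\cap R):Y(x,y,z)=na\}.
\]
Given $W>0$, let $\rho_i=|E_i|/W$ and $L=(\rho_1\rho_2)^{-1/d}$. Call a cube of the grid \emph{good} if every grid cube $R$ containing it satisfies $|E_i\cap R|\leq\rho_i|R|$ for $i=1,2$. The other cubes cover at most $2W$ points.

\begin{propn}\label{P2}
Suppose that $\rho_1\leq\rho_2\leq1$ and that $L$ is large. For all $x$ outside a set of size $\ls W$ one has $T_R(x)\ls L^{1.9}\rho_1\rho_2$ for every good cube $R\ni x$ of scale at least $L^{300d}$.
\end{propn}

We now deduce Theorem \ref{T1}. Let $d/(d-2)<p<\infty$. By \eqref{apex} below, a given $y_1$ occurs in $\ls\gcd(y_1)\la^{d-4}$ elements of $S_{\la\Delta}$. Hence $A_*(|f|,1)\ls\sum_{g\geq1}g^{3-d}A_*^{(g)}|f|$, where $A^{(g)}_*$ is the spherical maximal operator acting on each coset of $g\Z^d$. It follows from \eqref{msw} that
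\begin{equation}\label{corner}
\|A_*(f_1,f_2)\|_p\ls\|f_1\|_p\|f_2\|_\infty,
\end{equation}
and likewise with $f_1$ and $f_2$ interchanged. The $\ell^\infty\times\ell^\infty\to\ell^\infty$ bound is trivial. By the multilinear Marcinkiewicz theorem \cite{GK}, applied to linearizations of $A_*$, it therefore suffices to prove the restricted weak type estimate
\[
|\{A_*(1_{E_1},1_{E_2})>t\}|\ls W:=t^{-p/2}(|E_1||E_2|)^{1/2}.
\]

Assume $|E_1|\leq|E_2|$. With this $W$ we have $\rho_1\rho_2=t^p$, so $t=L^{d/p'}\rho_1\rho_2$, and $d/p'>2$. Estimate \eqref{corner} gives the bound $t^{-p}|E_1|=W/\rho_2$, so we may assume that $\rho_2$ is small and hence that $L$ is large. By \eqref{kit} it is enough to count, for each grid, the $x$ with $T_R(x)\gs t$ for some good $R\ni x$. Proposition \ref{P2} takes care of the scales $N\geq L^{300d}$. For each of the $O(\log L)$ other scales, Proposition \ref{P1} and the Cauchy--Schwarz inequality give
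\[
\sum_{R\text{ good}}\sum_{x\in R}T_R(x)\ls(\rho_1\rho_2)^{1/2-2/d}\sum_R(|E_1\cap R||E_2\cap R|)^{1/2}\leq L^2\rho_1\rho_2W.
\]
These scales contribute $\ls L^{2-d/p'}(\log L)W\ls W$ points. \qed

\section{Heights and cells}\label{Stools}

For $\al\in\T^j$ define its \emph{height} at scale $N$ by
\[
H(\al)=\min_{q\in\N}\max(q,N^2\|q\al\|),
\]
where $\|\cdot\|$ is the distance to $\Z^j$ in the maximum norm. Thus $\al=b/q+\beta$ with $\gcd(b,q)=1$ and $H(\al)=q\max(1,N^2|\beta|_\infty)$. When $j=1$ we have $H\leq N$ by Dirichlet's theorem, and $\{H\leq h\}$ has measure $\ls h^2/N^2$.

We shall often relax an equation to a congruence. If $P\ls N^2$ and $K=N^2/P$, then for $m\in\Z$
\begin{equation}\label{prime}
N^2\,1[m=0]\leq N^2\,1[P\mid m]=K\sum_{j\bmod P}e(jm/P).
\end{equation}
The frequencies that occur satisfy
\begin{equation}\label{freq}
H(j/P)\geq\min(P,K)\quad(j\neq0),\qquad K\cdot\#\{j:H(j/P)\leq h\}\ls(K+h)^2.
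\end{equation}
The first bound holds since $\|qj/P\|\geq1/P$ for $q<P$. The second is trivial if $P\leq N$. If $P>N$, each $j\neq0$ that is counted is determined by a congruence $qj\equiv b\pmod P$ with $q\leq\min(h,N)$ and $0<|b|\leq h/K$.

A \emph{cell} of length $l\in\N$ and modulus $q$ is a set $y_0+q\{0,\dots,l-1\}^d$ with $y_0\in\Z^d$ and $ql\leq N$. For $F\subs B$ and real $l\geq1$, let $M_F(l)$ be the largest number of points of $F$ in a cell of length at most $l$. Clearly $M_F(l)\leq l^d$ and $M_F(2l)\ls M_F(l)$.

Given a cell $C$ as above that meets $B$, partition the integers in $[1,N^2]$ into $\ls N/l$ \emph{classes} $\om$, each contained in a residue class modulo $q$ and in an interval of length $qlN$. For $i=1,3$ let $Z^i_\om$ be the set of $x\in B$ such that $|x-y|^2=a_in$ for some $y\in C$ and $n\in\om$. Then
\begin{equation}\label{class}
|Z_\om^i|\ls lN^{d-1}\qquad\text{and}\qquad\sum_\om1_{Z^i_\om}\ls1.
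\end{equation}
Indeed, for $y\in C$ the number $|x-y|^2-|x-y_0|^2$ is a multiple of $q$ of size $O(qlN)$. So $|x-y_0|^2$ takes $\ls lN$ values on $Z^i_\om$, and it determines $\om$ up to $O(1)$ choices.

The next two lemmas are proved in Section \ref{Sapp}.

\begin{lem}\label{L1}
Let $F\subs B$ and $\al,\al'\in\T$, and let all coefficients below have modulus at most $1$.
\begin{itemize}
\item[(i)] Any cube of side $1/N$ in $\T^d$ contains $2\al y$ for $\ls M_F(N/H(\al))$ points $y\in F$, and
\[\sum_{x\in B}\Bigl|\sum_{y\in F}c_y\,e(2\al x\cdot y)\Bigr|\ls N^d\bigl(M_F(N/H(\al))\,|F|\bigr)^{1/2}.\]
\item[(ii)] One has
\[\sum_{y\in B}\Bigl|\sum_{x\in B,\,z\in F}c_{x,z}\,e(2y\cdot(\al x+\al'z))\Bigr|^2\ls N^{4d}|F|\min(N^{1/2},H(\al,\al'))^{-d}.\]
\end{itemize}
\end{lem}

\begin{lem}\label{L2}
Let $N\geq1$.
\begin{itemize}
\item[(i)] If $d\geq5$, any sphere in $\R^d$ contains $\ls N^{d-2}$ lattice points of any cube of side $N$.
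\item[(ii)] If $d\geq9$ and $w\in\Z^d\setminus\{0\}$, then uniformly in $s,s'$
\[\#\{u\in\Z^d:|u|\leq N,\ |u|^2=s,\ u\cdot w=s'\}\ls N^{d-4}+N^{d-3}/\langle w\rangle.\]
\end{itemize}
\end{lem}

Suppose that $\la\asymp N$ and that two vertices of a copy of $\la\Delta$ are given, with difference of greatest common divisor $g$. Applying Lemma \ref{L2} (ii) at scale $N/g'$, we see that the number of third vertices for which a specified second side lies in $g'\Z^d$ is
\begin{equation}\label{apex}
\ls g\,(N/g')^{d-4}.
\end{equation}

\section{Proof of Proposition \ref{P1}}\label{Ssingle}

Call $(x,y,z)\in B^3$ a \emph{hinge} if $|x-y|^2=a_1n(x)$ and $|y-z|^2=a_3n(x)$. The pair $(y,z)$ determines $n(x)$, so it lies in $\ls N^{d-2}$ hinges. For $F\subs B$ let
\[\mu_F(x)=\#\{y\in F:|x-y|^2=a_1n(x)\}.\]
In the critical case we need the following power saving, which is proved in Section \ref{Shinge}.

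\begin{propn}\label{P3}
Let $4/d\leq\de\leq1/400$, and let $E_1,E_2\subs B$ lie in a common coset of $g\Z^d$, where $g\leq N^\de$. Suppose that $|E_1||E_2|\geq(N/g)^d$ and $|E_1|\leq N^{(1-8\de)d}$. Then $B\times E_1\times E_2$ contains $\ls N^{d-2-\de}|E_1||E_2|$ hinges with $\mu_{E_1}(x)\geq2$.
\end{propn}

\subsection{Decomposition into pieces}
After splitting each $E_i$ into $O(1)$ parts, we may assume that it is a non-empty subset of a cell of length $N$. In this section put
\[\Pi=|E_1||E_2|,\qquad L=N^2\Pi^{-1/d}\in[1,N^2],\qquad\eta=d^{-1/2}.\]
The bound to be proved is $L^2N^{d-6}\Pi$. It suffices to obtain it after discarding at most one eighth of each set. For then the best constant $\mathbf C$ at scale $N$, which is finite, satisfies $\mathbf C\leq O(1)+2\cdot8^{-1+2/d}\mathbf C$.

Start with $E'=E_i$. As long as $|E'|>|E_i|/8$, choose a cell $C$, of length $l$ say, that maximizes $|E'\cap C|\,l^{-100/\eta}$, and remove the \emph{piece} $F=E'\cap C$ from $E'$. We discard what is left at the end. Put $L_F=N/l$. By maximality
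\begin{equation}\label{spread}
M_F(N/h)\leq(L_F/h)^{100/\eta}|F|\qquad(1\leq h\leq N),
\end{equation}
and also $|F|\geq L_F^{-100\eta d}|E_i|/8$. Since $|F|\leq l^d$, the latter gives
\begin{equation}\label{size}
L_F\leq N|F|^{-1/d}\ls(N|E_i|^{-1/d})^{1+200\eta}.
\end{equation}

Property \eqref{spread} allows us to remove the side $xz$. Let $X\subs B$ and $E_1'\subs E_1$, and let $E_2'$ be contained in a union of pieces $F$ of $E_2$ with $L_F\leq\Lambda\leq N^{1-\eta}$. We claim that, in $X\times E_1'\times E_2'$,
\begin{equation}\label{remove}
\#\text{triangles}\ls\Lambda N^{\eta-2}\,\#\text{hinges}+N^{d-48}|E_1'||E_2|.
\end{equation}
To see this, fix $y$, the value of $n(x)$, and the piece $F$ containing $z$. The pairs $(x,z)$ that form a hinge with $y$ make up a product set. Apply \eqref{prime} with $K\asymp\Lambda N^\eta$ to the equation for $|x-z|^2$. The term $j=0$ gives the first term in \eqref{remove}. By \eqref{freq}, Lemma \ref{L1} (i) and \eqref{spread}, the other terms contribute $\ls N^{d-50}|F|$ triangles. Now sum over $y$, $n$ and $F$.

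\subsection{Pairs of pieces}
Let $F_i$ be a piece of $E_i$, write $L_i=L_{F_i}$, and put
\[\Gamma=\TT(F_1,F_2)\big/\bigl(N^{d-6}|F_1||F_2|\bigr).\]
The pairs with $\Gamma\ls L^2$ make an acceptable total contribution. We show that $\Gamma\ls L^2$ unless
\begin{equation}\label{crit}
\min(L_1,L_2)\leq N^{1201\eta}\qquad\text{and}\qquad L\geq N^{1-600\eta}.
\end{equation}
By symmetry assume $L_2\leq L_1$. Note that $L_1L_2\leq N^2(|F_1||F_2|)^{-1/d}\ls L^{1+200\eta}$ by \eqref{size}.

\underline{Case 1:} $L^{1+300\eta}\leq NL_2$. Choose primes $P_i=N^2/K_i$ with
\[K_1\asymp L_1L^\eta,\qquad K_2\asymp L_2L^\eta,\qquad \tfrac12L^{1+201\eta}\leq K_3\leq L^{1+201\eta}.\]
Then $K_1,K_2\ls N$ and $P_3\geq(N/L_2)L^{99\eta}$. Whether $L\geq N$ or $L\leq N$, the range for $P_3$ lies above $N^\eta$. So we can take $P_3$ odd and coprime to the moduli of the two cells, and then $F_1$ and $F_2$ inject into $(\Z/P_3\Z)^d$.

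Let $\om$ be a class for the cell of $F_1$, and let $G_\om=F_2\cap Z^3_\om$. A triangle with $n(x)\in\om$ has $x\in Z_\om^1$ and $z\in G_\om$. Applying \eqref{prime} to all three sides, we find that $N^6$ times the number of these triangles is at most
\begin{equation}\label{three}
K_1K_2K_3\Bigl(|Z^1_\om||F_1||G_\om|+N^d|F_1||F_2|\sum_{\al\neq0}V(\al)\Bigr),
\end{equation}
where $\al=(j_1/P_1,j_2/P_2,j_3/P_3)$ and
\[V(\al)=\frac1{N^d|F_1||F_2|}\sum_{x\in B}\Bigl|\sum_{y\in F_1,\,z\in G_\om}e(\al\cdot Y(x,y,z))\Bigr|.\]

If $\al_1\neq0$, fix $z$ and use Lemma \ref{L1} (i), \eqref{freq} and \eqref{spread} to get $V(\al)\ls L^{-50}$. The same holds if $\al_2\neq0$. If $\al_3\neq0$, fix $x$ and use Plancherel's theorem modulo $P_3$ to get
\[V(\al)\ls\bigl(P_3^d/(|F_1||F_2|)\bigr)^{1/2}\ls L^{-\eta d/2}\leq L^{-50}.\]
Moreover, Lemma \ref{L1} (i) with $M_F(l)\leq l^d$ gives $V(\al)\ls(L^{1+200\eta}/H(\al_i))^{d/2}$ for each $i=1,2,3$. We use this last bound when some height exceeds $L^2$. Summing over dyadic $h$ with the help of \eqref{freq},
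\[
K_1K_2K_3\sum_{\al\neq0}V(\al)\ls L^{12-50}+\sum_{h\geq L^2}h^6(L^{1+200\eta}/h)^{d/2}\ls L^{-38}.
\]
There are $\ls L_1$ classes, so \eqref{three} and \eqref{class} yield
\[\Gamma\ls K_1K_2K_3/L_1+1\ls L_2L^{1+203\eta}\ls L^{3/2+303\eta}\leq L^2.\]

\underline{Case 2:} $L^{1+300\eta}>NL_2$. Since $L\leq N^2$ we have $L>N^{1-600\eta}L_2$. If $L_2>N^{1-\eta}$, then $\Gamma\ls N^3\leq L^2$ by \eqref{apex}. Otherwise \eqref{remove} and the trivial count of hinges give $\Gamma\ls L_2N^{2+\eta}$. This is at most $L^2$ if $L_2\geq N^{1201\eta}$, which leaves only \eqref{crit}.

\subsection{The critical case}
We may now assume $L\geq N^{1-600\eta}$. Put $\de_0=10^5\eta$.

\begin{lem}\label{L3}
Let $\de_0\leq\de\leq1/400$ and $|E_1|\leq N^{(1-8\de)d}$. If $E_2'$ is the union of the pieces $F$ of $E_2$ with $L_F\leq N^{\de/10}$, then $\TT(E_1,E_2')\ls L^2N^{d-6}\Pi$.
\end{lem}

This completes the proof of Proposition \ref{P1}. Indeed, if both sets have at most $N^{(1-8\de_0)d}$ points, the lemma with $\de=\de_0$ and its mirror image cover all pairs satisfying \eqref{crit}. If instead $|E_2|>N^{(1-8\de_0)d}$, say, then $|E_1|=(N^2/L)^d/|E_2|\leq N^{d/2}$, and by \eqref{size} every piece of $E_2$ has $L_F\leq N^{1/4000}$. We then apply the lemma with $\de=1/400$.

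\begin{proof}[Proof of Lemma \ref{L3}]
Put $g_0=L^2/N^2\geq N^{-\de/10}$, so that the desired bound is $g_0N^{d-4}\Pi$. Sort the triangles by $g=\gcd(y-z)\ls N$. Those with $g\leq g_0$ are acceptable by \eqref{apex}. If $g>N^{\de/5}$, then by \eqref{spread} each coset of $g\Z^d$ contains $\ls N^{-100}|E_2|$ points of $E_2'$, so these $g$ are negligible.

Let $g_0<g\leq N^{\de/5}$. For a coset $c$ of $g\Z^d$ put $\Pi_c=|E_1\cap c||E_2'\cap c|$, and consider the triangles with $y,z\in c$ and $\gcd(y-z)=g$. If $\Pi_c\geq(N/g)^d$, then by \eqref{remove} and Proposition \ref{P3} the number of them with $\mu_{E_1\cap c}(x)\geq2$ is
\[\ls N^{d-4-4\de/5}\Pi_c+N^{d-48}|E_1\cap c||E_2|.\]
The sum over $c$ and $g$ is $\ls N^{d-4-3\de/5}\Pi$, which is acceptable.

We claim that for each $g$ and $c$ the number of remaining triangles is
\begin{equation}\label{rest}
\ls N^{d-4}(N^d\Pi_c)^{1/2}g^{(5-d)/2}.
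\end{equation}
If $\Pi_c<(N/g)^d$, this follows from the bound $gN^{d-4}\Pi_c$. Otherwise $\mu_{E_1\cap c}(x)=1$, so $x$ determines $y$. Fix $g'=\gcd(x-y)$. By \eqref{apex}, choosing $(y,z)$ first gives the bound $\Pi_c\,g(N/g')^{d-4}$, and choosing $x$ first gives $N^dg'(N/g)^{d-4}$. We obtain \eqref{rest} by taking the geometric mean and summing over $g'$.

Finally, $\sum_c(N^d\Pi_c)^{1/2}\leq(N^d\Pi)^{1/2}=g_0^{d/4}\Pi\leq g_0\,g^{d/4-1}\Pi$, and $\sum_gg^{3/2-d/4}$ converges.
\end{proof}

\section{Proof of Proposition \ref{P3}}\label{Shinge}

After a translation, $0\in B$ and $E_1,E_2\subs g\Z^d$. Put $N'=N/g$ and $|E_1|=N^{\tau d}$.

\subsection{Typical hinges}
For $F\subs E_1$ let
\[\nu(F)=\max_{y\in F}\sum_{y'\in F\setminus\{y\}}\frac1{N\langle y'-y\rangle}.\]
The points $y'$ with $\langle y'-y\rangle\leq l$ lie in the sets $y+q([-l,l]\cap\Z)^d$ with $q\ls N$. Hence, for $l\geq1$,
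\begin{equation}\label{nu}
\nu(F)\leq|F|/N\qquad\text{and}\qquad\nu(F)\ls M_F(l)+|F|/(Nl).
\end{equation}
Given $y$, $z$ and $y'\neq y$, Lemma \ref{L2} (ii) shows that $\ls N^{d-3}/\langle y'-y\rangle$ hinges $(x,y,z)$ have $|x-y'|=|x-y|$. So the sum of $\mu_F(x)-1$ over the hinges in $B\times F\times E_2$ is $\ls N^{d-2}\nu(F)|F||E_2|$. Call such a hinge \emph{$F$-typical} if
\[\mu_F(x)\leq\bar\mu_F:=1+N^\de\nu(F).\]
By Markov's inequality all but $\ls N^{d-2-\de}|F||E_2|$ of them are $F$-typical. If $|E_1|<N^{1-\de}$, then $\bar\mu_{E_1}<2$ and we are done. So assume $|E_1|\geq N^{1-\de}$. It remains to count the $F$-typical hinges as $F$ runs over a partition of $E_1$ of our choice.

\subsection{Application of the Strichartz estimate}
Put $K_F=N^2\bar\mu_F/|E_1|$. We claim that for $1\leq l\leq N^{1/2}$ the number of $F$-typical hinges, divided by $N^{d-2}|E_1||E_2|$, is
\begin{equation}\label{basic}
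\ls K_FN^{\de-1}/l+N^\eps\bigl(K_F\,M_F(l)\,N^{-2(1-\tau)+3\de}\bigr)^{1/2}.
\end{equation}

The number in question is $\sum_{y\in F}\sum_{s\ls N'^2}w(y,s)\psi_y(s)$. Here $\psi_y(s)$ counts the $z\in E_2$ with $|y-z|^2=g^2s$, and $w(y,s)$ counts the $x\in B$ with $\mu_F(x)\leq\bar\mu_F$, $a_3n(x)=g^2s$ and $|x-y|^2=a_1n(x)$. We have
\begin{equation}\label{w}
w\ls N^{d-2}\qquad\text{and}\qquad\sum_{y,s}w(y,s)\ls\bar\mu_FN^d.
\end{equation}
Let $u(\al,\xi)=\sum_{z\in g^{-1}E_2}e(\al|z|^2+\xi\cdot z)$. The theorem of Bourgain and Demeter \cite{BD} states that
\begin{equation}\label{bd}
\|u\|_{L^{2(d+2)/d}(\T^{d+1})}\ls N^\eps|E_2|^{1/2}.
\end{equation}

Relax the equation defining $\psi_y(s)$, after division by $g^2$, to a congruence modulo $P$, and average over the primes $P\in[N'l,2N'l]$. With $\mm=\E_P\,P^{-1}\sum_{j\neq0}\de_{j/P}$ this gives
\[
\psi_y(s)\leq\frac{|E_2|}{N'l}+\psi^\sharp_y(s),\qquad
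\psi_y^\sharp(s)=\int u(\al,-2\al y/g)\,e(\al(|y/g|^2-s))\,d\mm(\al).
\]
By \eqref{w}, the first term produces the first term of \eqref{basic}. The atoms of $\mm$ are $(2N'l)^{-2}$-separated and have mass $\ls(N'l)^{-2}\log N$. So the large sieve inequality gives
\[
\sum_{y,s}|\psi_y^\sharp(s)|^2\ls\log N\int_{\T^{d+1}}|u|^2\,d\widetilde\mm,\qquad\widetilde\mm=\sum_{y\in F}\int\de_{(\al,-2\al y/g)}\,d\mm(\al).
\]
The measure $\widetilde\mm$ has mass at most $|E_1|$. By \eqref{freq} the atoms of $\mm$ have height $\gs N'/l$ at scale $N'$. Lemma \ref{L1} (i) at that scale shows that $\widetilde\mm$ gives mass $\ls M_F(l)N'^{-2}\log N$ to each box of dimensions $N'^{-2}\times N'^{-1}\times\cdots\times N'^{-1}$. These boxes are dual to the spectrum of $u$. By Bernstein's inequality, the integral of $|u|^{2(d+2)/d}$ against $\widetilde\mm$ is therefore $\ls M_F(l)N'^d\log N$ times its Lebesgue integral. H\"older's inequality and \eqref{bd} now give
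\[
\sum_{y,s}|\psi_y^\sharp(s)|^2\ls N^\eps M_F(l)\Bigl(\frac{|E_1|}{N'^d}\Bigr)^{2/(d+2)}N'^d|E_2|\leq N^{\eps-2(1-\tau)+3\de}M_F(l)|E_1||E_2|^2,
\]
where we used $N'^d\leq|E_1||E_2|$, $g\leq N^\de$ and $4/d\leq\de$. The claim \eqref{basic} follows from the Cauchy--Schwarz inequality and \eqref{w}.

\subsection{Choice of the partition}
Suppose first that $\tau\geq4\de$, and take $F=E_1$. Then \eqref{nu} with $l=N^{\tau-2/d}$ gives $K_F\ls N^{1-\tau+2\de}$. Since $1-\tau\geq8\de$, the bound \eqref{basic} with $l=1$ is $\ls N^{-\de}$, as required.

Suppose now that $\tau<4\de$, so that $-2(1-\tau)+3\de\leq-2+11\de$. Put
\[l_0=N^{3\de},\qquad M=\max(N^{3/4},|E_1|/N^2).\]
Call a set \emph{rich} if it has at least $M$ points and lies in a cell of length at most $l_0$. Remove rich subsets from $E_1$ for as long as possible. The remaining set $F$ has $M_F(l_0)<M$. If $M=|E_1|/N^2$, then \eqref{nu} gives $K_F\ls N^{1-2\de}$, and we use \eqref{basic} with $l=1$. If $M=N^{3/4}$, then \eqref{nu} gives $K_F\ls N^{1+\de}$, and we use \eqref{basic} with $l=l_0$. In both cases the result is $\ls N^{-\de}$.

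\subsection{Rich sets}
Let $F$ be rich. By \eqref{nu}, $\bar\mu_F\leq2N^{-3/4}|F|$. For a class $\om$ of the cell containing $F$ put $G=E_2\cap Z^3_\om$. A hinge in $B\times F\times E_2$ with $n(x)\in\om$ has $x\in Z^1_\om$ and $z\in G$. The classes with $|G|\leq|E_2|/N^2$ contribute $\ls N^{d-3}|F||E_2|$ hinges in total. For any other class
\begin{equation}\label{G}
|G|\geq N'^d/(N^2|E_1|)\geq N'^dM^{-7}.
\end{equation}

Let $F'$ be the set of $y\in F$ for which some sphere $\Sigma_y$ centred at $y$ contains at least $N^{-1/2}|G|$ points of $G$. We claim that $|F'|\leq N^{-1/10}M$. Suppose not. On average a point of $G$ lies on at least $D=N^{-1/2}|F'|\geq M^{1/5}$ of the spheres $\Sigma_y$. Let $m$ be the least integer with $l_0^m>M^{1/5}/2$. Then $3\leq m\leq d$, because $N^{3/4}\leq M\leq l_0^d$. An affine subspace of dimension less than $m$ contains at most $l_0^{m-1}\leq D/2$ points of $F$. By convexity there are thus at least $|G|(D/2)^{m+1}$ tuples $(z,y_0,\dots,y_m)$ with $y_0,\dots,y_m\in F'$ affinely independent and $z\in G\cap\Sigma_{y_0}\cap\cdots\cap\Sigma_{y_m}$.

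For given $y_0,\dots,y_m$, the point $z$ lies in an affine subspace of dimension $d-m$, which leaves $\ls N'^{d-m}$ choices. Hence $|G|\ls N^{(m+1)/2}N'^{d-m}$. Since $(m+1)/2\leq2m/3$, comparison with \eqref{G} gives
\[N^{(1/3-\de)m}\ls M^7\ls l_0^{35m}=N^{105\de m}.\]
This is false for large $N$, as $\de\leq1/400$, and the claim follows.

The hinges with $n(x)\in\om$ and $y\in F'$ therefore number $\ls N^{d-2-1/10}|F||G|$. By \eqref{class}, the $F$-typical hinges with $n(x)\in\om$ and $y\notin F'$ number at most
\[|Z^1_\om|\,\bar\mu_F\,N^{-1/2}|G|\ls N^{d-2-1/4+3\de}|F||G|.\]
We sum over $\om$, using \eqref{class} again, and then over the rich sets that were removed. \qed

\section{Proof of Proposition \ref{P2}}\label{Smulti}

We return to the notation of Section \ref{S3}, and note that $\rho_1\geq L^{-d}$ and $\rho_2\geq L^{-d/2}$. All cubes belong to the fixed grid. Call a good cube of scale at least $L^{300d}$ \emph{admissible}.

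Let $Q\asymp L^{1.1}$ be a power of two, and for each scale $N$ choose $P$ with $K=N^2/P\asymp L^{0.6}$. Fix a smooth even $\phi$ with $1_{[-1,1]^2}\leq\phi\leq1_{[-2,2]^2}$, and define on $\T^2$
\[\chi(\xi)=\sum_{q\leq Q}\ \sum_{b\in\Z^2,\,\gcd(b,q)=1}\phi\bigl(qN^2(\xi-b/q)/Q\bigr).\]
The summands have disjoint supports, and $\chi(\xi)=1$ if $H(\xi)\leq Q$. Write $m=(m_1,m_2,m_3)=Y(x,y,z)-na$. We detect $m_1=m_3=0$ by an integral over $\T^2$, apply \eqref{prime} to $m_2$, and separate from the term $j=0$ the part weighted by $\chi$. This gives
\[N^6\,1[m=0]\leq KN^4\widehat\chi(m_1,m_3)+\int_{\T^3}e(\al\cdot m)\,d\mm_N(\al),\]
where $\mm_N$ is a positive measure, carried by the $\al$ with $H(\al_2)\geq K$ or $H(\al_1,\al_3)>Q$.

Put $m'=(m_1,m_3)$. By M\"obius inversion, the sum of $e(b\cdot m'/q)$ over the $b$ modulo $q$ with $\gcd(b,q)=1$ has modulus at most $\sum_{s\mid\gcd(q,m')}s^2$. Writing $q=sj$ we get
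\[
N^4|\widehat\chi(m')|\ls\sum_{s\leq Q,\ s\mid m'}\ \sum_{j\geq1}\frac{Q^2}{(j+Q|m'|/(sN^2))^2}\ls\frac Q{1/Q+|m'|/N^2}\sum_{s\leq Q,\ s\mid m'}s.
\]
The combination
\[D(x,y,z)=a_3m_1-a_1m_3=a_3|x-y|^2-a_1|y-z|^2\]
does not depend on $n$. With $\theta_N(x,y,z)=(1/Q+|D|/N^2)^{-1}$ we conclude that
\begin{equation}\label{split}
T_R(x)\ls L^{1.7}S_R(x)+\int|V_R(x;\al)|\,d\mm_N(\al),
\end{equation}
where, with $y$ running over $E_1\cap R$ and $z$ over $E_2\cap R$,
\[
S_R(x)=\max_n\frac1{|R|^2}\sum_{y,z}\theta_N\sum_{q\leq Q}q\,1[q\mid m_1]\,1[q\mid D],\qquad V_R(x;\al)=\frac1{|R|^2}\sum_{y,z}e(\al\cdot Y).
\]
We show that for $x$ outside a set of size $\ls W$, and for all admissible $R\ni x$, the integral in \eqref{split} is $\ls\rho_1\rho_2$ and $S_R(x)\leq L^{0.2}\rho_1\rho_2$. This proves Proposition \ref{P2}.

\subsection{The error term}
Apply Lemma \ref{L1} (i) with $y$ fixed, or Lemma \ref{L1} (ii) after the Cauchy--Schwarz inequality in $y$. For every good cube $R$ of scale $N$ and every $\al\in\T^3$ this gives
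\begin{equation}\label{V}
\E_{x\in R}|V_R(x;\al)|\ls\rho_1\rho_2\,\Theta_N(\al)^{-d/2},\qquad
\Theta_N(\al)=\max\Bigl(\frac{H(\al_2)}{L^{1/2}},\frac{\min(N^{1/2},H(\al_1,\al_3))}L\Bigr).
\end{equation}
For dyadic $h$, let $\mm_{N,h}$ be the part of $\mm_N$ on which $h/2<\max_iH(\al_i)\leq h$. As $H(\al_1,\al_3)\leq H(\al_1)H(\al_3)$, only $L^{1/2}\ls h\leq N$ occur. By \eqref{freq}, $\mm_{N,h}$ has mass $\ls h^4(K+h)^2\ls h^8$. On its support
\begin{equation}\label{theta}
\Theta_N(\al)\gs\max(L^{0.1},h^{1/2}/L)\geq h^{1/40},
\end{equation}
and $\al=\xi+\beta/N^2$, where $|\beta|_\infty\leq h$ and $\xi$ is one of at most $h^6$ rational points of denominator $q\leq h^3$. The next lemma shows that only a power of $h$ is lost in passing from one scale to all scales.

\begin{lem}\label{L4}
For each $q\leq h^3$ there are families $\mathcal R_q$ and $\mathcal S_q$ of good cubes, with $\sum|R|\ls h^{20}W$ over each family, such that the following holds. If $R\notin\mathcal R_q$ is good and of scale $N$, $x\in R$, $q\xi\in\Z^3$ and $|\beta|_\infty\leq h$, then
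\[|V_R(x;\xi+\beta/N^2)|\ls h^{-9}\rho_1\rho_2+(1+|\beta|)^{-d/2}\sum_{R^*\in\mathcal S_q,\,R^*\supseteq R}|V_{R^*}(x;\xi)|.\]
\end{lem}

\begin{proof}
Let $\sigma_R$ be the vector with the $\kappa=2q^d$ entries $|E_i\cap R\cap c|/(\rho_i|R|)$, where $i=1,2$ and $c$ runs over the cosets of $q\Z^d$. We write $|\sigma|$ for the $\ell^1$ norm. Then $|\sigma_R|\leq2L^d$ always, $|\sigma_R|\leq2$ for good $R$, and $\sum|R||\sigma_R|\leq2W$ over any disjoint family.

Let $\Phi(R)$ be $|R|$ times the sum of $\varphi(s)=(s+1/\kappa)\log(1+\kappa s)$ over the entries $s$ of $\sigma_R$. Then $0\leq\sum\Phi(R)\ls W\log h$ over any disjoint family. If $R$ is partitioned into cubes $R'$, then $\sigma_R$ is the weighted mean of the $\sigma_{R'}$. As $\varphi''(s)=1/(s+1/\kappa)$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{ent}
\sum_{R'}\Phi(R')-\Phi(R)\geq\sum_{R'}|R'|\frac{|\sigma_{R'}-\sigma_R|^2}{2(1+|\sigma_R|+|\sigma_{R'}|)}.
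\end{equation}

Put $\gamma=h^{-9}$. Let $\mathcal R_q$ consist of the good $R$ with $|\sigma_R|>\gamma$ that either have side less than $h^{10}$, or satisfy $\E_{R'}|\sigma_{R'}-\sigma_R|>\gamma$, where $R'$ runs over the subcubes whose side is smaller by the factor $h^{10}$. Those of the first kind have total size $\ls\gamma^{-1}W\log h$. For those of the second kind, \eqref{ent} is $\gs\gamma^2|R|$. The left sides of \eqref{ent}, summed over all cubes, telescope to $\ls W\log^2h$. This gives the bound for $\mathcal R_q$.

The family $\mathcal S_q$ starts with the maximal good cubes with $|\sigma_R|>\gamma$. Whenever $R\in\mathcal S_q$, we add the maximal good $R'\subs R$ with $|\sigma_{R'}-\sigma_R|>\gamma$. Apply \eqref{ent} to the partition of $R$ into these cubes and single points, and telescope. This shows that $\mathcal S_q$ has total size $\ls\gamma^{-2}W\log h$.

Now let $R\notin\mathcal R_q$ be good. If $|\sigma_R|\leq\gamma$, the asserted bound is trivial. Otherwise the smallest $R^*\in\mathcal S_q$ containing $R$ satisfies $\E_{R'}|\sigma_{R'}-\sigma_{R^*}|\leq2\gamma$, with $R'$ as in the definition of $\mathcal R_q$. As functions of $(y,z)$, the factor $e(\xi\cdot Y)$ is $q$-periodic, and $e(\beta\cdot Y/N^2)$ varies by $O(\gamma)$ on each product of two such subcubes. Hence
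\[V_R(x;\xi+\beta/N^2)=I\cdot V_{R^*}(x;\xi)+O(\gamma\rho_1\rho_2),\]
where $I$ is the continuous mean of $e(\beta\cdot Y/N^2)$ over $R\times R$. It is a product of $d$ double integrals whose quadratic phases have a second order coefficient of size $\gs|\beta|$. Van der Corput's lemma gives $|I|\ls(1+|\beta|)^{-d/2}$.
\end{proof}

If $R^*$ has scale $N^*\geq N$, then $(1+|\beta|)\Theta_{N^*}(\xi)\geq\Theta_N(\xi+\beta/N^2)$ by the definition of height. So \eqref{theta} and Lemma \ref{L4} show that, for every admissible $R\ni x$,
\[\int|V_R(x;\al)|\,d\mm_{N,h}(\al)\ls h^{-1}\rho_1\rho_2+U_h(x),\]
where
\[
U_h=\sum_{q\leq h^3}\sum_{R\in\mathcal R_q}1_R\int|V_R(\cdot\,;\al)|\,d\mm_{N,h}(\al)
+h^{8-d/80}\sum_\xi\sum_{R^*\in\mathcal S_{q(\xi)}}1_{R^*}\,\Theta_{N^*}(\xi)^{d/2}|V_{R^*}(\cdot\,;\xi)|.
\]
Here $q(\xi)$ is the denominator of $\xi$, and only admissible cubes are included. By \eqref{V} and \eqref{theta}, $\|U_h\|_1\ls h^{34-d/80}\rho_1\rho_2W$. We sum over dyadic $h$ and apply Chebyshev's inequality to obtain the required bound for the integral in \eqref{split}.

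\subsection{The main term}\label{Smain}
We use two facts. First, $\theta_N$ changes by a bounded factor when $x$ or $z$ moves by $O(N/Q)$ within $R$, and by Lemma \ref{L2} (i) its mean over $x\in R$, or over $z\in R$, is $\ls\log Q$.

Second, if $b\in\Z$, $v\in\Z^d$ and $\gcd(b,v)=1$, then for all integers $c$ and $s\geq1$
\begin{equation}\label{equi}
\E_{w\bmod s}\,1\bigl[b|w|^2+v\cdot w\equiv c\ (\mathrm{mod}\ s)\bigr]\ls1/s.
\end{equation}
Indeed, expand in additive characters. A normalized Gauss sum of exact denominator $s'$ is $\ls s'^{-d/2}$ if $\gcd(b,s')=1$. If a prime $P$ divides $b$ and $s'$, the sum vanishes, as one sees by shifting by $s'/P$ a coordinate in which $v$ is not divisible by $P$.

Let $X$ be the finite set of $x$ with $S_R(x)>L^{0.2}\rho_1\rho_2$ for some admissible $R\ni x$. For $x\in X$ choose such a cube $R(x)$ and a maximizing $n(x)$, and put
\[\QQ(x,y)=\{q\leq Q:\ q\text{ divides }|x-y|^2-a_1n(x)\}.\]
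With $j=200d$, \eqref{equi} gives $\E_{y\in R(x)}|\QQ(x,y)|^j\ls\sum_{q_1,\dots,q_j\leq Q}1/\mathrm{lcm}(q_1,\dots,q_j)\ls L$. So the $y$ with $|\QQ(x,y)|>L^{0.01}$ contribute $\ls Q^3L^{1-2d}\leq\rho_1\rho_2$ to $S_{R(x)}(x)$. For these $y$ we redefine $\QQ(x,y)$ to be empty.

Let $z_N$ be a corner of the grid cube of side $N/Q$ containing $z$, and define
\[
G_{N,q}(z)=\sum_{\substack{x\in X:\ z\in R(x)\\R(x)\text{ of scale }N}}\frac1{|R(x)|^2}\sum_{\substack{y\in E_1\cap R(x)\\q\in\QQ(x,y)}}\theta_N(x,y,z_N)\,q\,1[q\mid D(x,y,z)],\qquad G=\sum_{N,q}G_{N,q}.
\]
On each cube of side $N/Q$ the function $G_{N,q}$ is $q$-periodic, and
\begin{equation}\label{dual}
L^{0.2}\rho_1\rho_2|X|\ls\sum_{z\in E_2}G(z).
\end{equation}

\begin{lem}\label{L5}
One has $\|G\|_1\ls L^{0.02}\rho_1|X|$. Moreover, if $R'$ is a cube of side $N'/Q$ with $N'\geq L^{300d}$, and if $q_0\leq Q^{10d}$ and $z_0\in\Z^d$, then
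\begin{equation}\label{carl}
\E_{z\in R',\ z\equiv z_0\,(q_0)}\sum_{N\leq N'}\sum_qG_{N,q}(z)\ls L^{0.02}\rho_1.
\end{equation}
\end{lem}

\begin{proof}
For $z=z_0+q_0w$ we have $D(x,y,z)=D(x,y,z_0)-b_0(b|w|^2+v\cdot w)$, where $b_0b=a_1q_0^2$ and $\gcd(b,v)=1$. Apply \eqref{equi} with modulus $q/\gcd(q,b_0)$. It shows that, on any cube of side at least $L^{300d}/Q$, the mean of $q\,1[q\mid D(x,y,z)]$ over $z\equiv z_0\pmod{q_0}$ is
\[\ls\Psi(x,y):=\sum_{s\mid a_1q_0^2}s\,1[s\mid D(x,y,z_0)].\]
This bound does not depend on $q$. Taking $q_0=1$ gives the estimate for $\|G\|_1$. In general $\Psi$ has $\ls L^\eps$ terms, and by \eqref{equi} each has mean $O(1)$ in $x$ on any such cube.

Consider in \eqref{carl} one of the $O(\log Q)$ scales $N\leq N'$ with $C_0N>N'/Q$. Split $R'$ into cubes of side $N/Q$. Each lies in a single cube $R$ of scale $N$, which we may assume is good. On it the mean in question is
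\[\ls L^{0.01}|R|^{-2}\sum_{y\in E_1\cap R}\sum_{x\in R}\theta_N(x,y,z_N)\Psi(x,y)\ls L^{0.01+2\eps}\rho_1.\]

For the smaller scales only those $x$ with $R(x)\subs R'$ matter, and if there are any then $R'$ is good. Together these scales contribute
\[\ls\frac{L^{0.01}\log Q}{|R'|}\sum_{x\in X,\,R(x)\subs R'}\frac1{|R(x)|}\sum_{y\in E_1\cap R(x)}\Psi(x,y).\]
Fix $s\mid a_1q_0^2$. For a coset $c=y_c+s\Z^d$, let $\mathcal M_c(x)$ be the largest density of $E_1\cap c$ in a cube $R$ of scale at least $L^{300d}$ with $x\in R\subs R'$. This function is constant on the smallest such cubes. By \eqref{equi}, the dyadic maximal theorem on $\ell^{1/(1-\eps)}$ and H\"older's inequality,
\[
\sum_c\E_{x\in R'}\mathcal M_c(x)\,s\,1[s\mid D(x,y_c,z_0)]\ls\sum_c\E_{x\in R'}\mathcal M_c(x)\ls\sum_c\Bigl(\frac{|E_1\cap R'\cap c|}{|R'|}\Bigr)^{1-\eps}\leq\Bigl(\frac{s^d}{\rho_1}\Bigr)^\eps\rho_1.
\]
As $s^d/\rho_1$ is bounded by a power of $L$, summing over $s$ and taking $\eps$ small proves \eqref{carl}.
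\end{proof}

Let $J=10d$. Expand $G^J$ and order the factors so that $N_1\geq\dots\geq N_J$. The product of the first $J-1$ factors is periodic modulo $q_0=q_1\cdots q_{J-1}$ on each cube of side $N_{J-1}/Q$, so \eqref{carl} removes the last factor. Iterating, we obtain $\|G\|_J\ls L^{0.02}\rho_1|X|^{1/J}$. Since $\rho_2^{-1/J}\leq L^{0.05}$, H\"older's inequality in \eqref{dual} gives
\[L^{0.2}|X|\ls L^{0.07}|X|^{1/J}W^{1-1/J}.\]
Hence $|X|\ls W$, and Proposition \ref{P2} is proved. \qed

\section{Proof of Theorem \ref{T2} (i)}

We reduce to triangles by a pointwise estimate. Let $A_*^{ij}$ be the maximal operator associated to $\{0,v_i,v_j\}$.

\begin{propn}\label{P4}
Let $k\geq3$ and let $d$ be large in terms of $k$. There is $\gamma=1-2(k-2)/d+O_k(d^{-2})$ such that, for all $E_1,\dots,E_k\subs\Z^d$,
\[A_*(1_{E_1},\dots,1_{E_k})\ls\prod_{i<j}\bigl(A_*1_{E_i}\cdot A_*1_{E_j}+A_*^{ij}(1_{E_i},1_{E_j})\bigr)^{\gamma/(k-1)}.\]
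\end{propn}

Suppose that $\gamma p_j>d/(d-2)$ for all $j$. Apply H\"older's inequality, and then \eqref{msw} and Theorem \ref{T1} with the exponents $\gamma p_j$. This gives \eqref{goal} for indicator functions. We replace $f_j$ by $1$ when $p_j=\infty$ and interpolate in the other variables, which is possible because the conditions are open. Since $\gamma(1-2/d)=1-2(k-1)/d+O_k(d^{-2})$, Theorem \ref{T2} (i) follows.

\begin{proof}[Proof of Proposition \ref{P4}]
Fix $x$ and $N=\la$. Let $F_i=\{u:|u|=\la|v_i|,\ x+u\in E_i\}$, which we may assume non-empty. Let $\rho_i=cN^{2-d}|F_i|$, with the constant $c$ so small that $\rho_i\leq1$. Below, $u_i$ is uniformly distributed in $F_i$, and $\sigma_{ij}=N^2\,1[u_i\cdot u_j=\la^2v_i\cdot v_j]$. By \eqref{kit},
\[A_\la(1_{E_1},\dots,1_{E_k})(x)\ls\rho_1\cdots\rho_k\ \E\prod_{i<j}\sigma_{ij}.\]

We first show that for $|f|,|f'|\leq1$ and $\al\in\T$ of height $H$,
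\begin{equation}\label{sphere}
|\E\,f(u_i)f'(u_j)e(\al u_i\cdot u_j)|\ls H^{2-d/2}(\rho_i\rho_j)^{-1/2}.
\end{equation}
Write $\al=b/q+\beta$ with $J=H/q=\max(1,N^2|\beta|)$, and $u=(N/J)\bar u+u'$ with $\bar u\in\Z^d$ and $u'\in[0,N/J)^d$. The difference $\beta u_i\cdot u_j-\beta(N/J)^2\bar u_i\cdot\bar u_j$ is the inner product of a bounded vector function of $u_i$ with one of $u_j$, so it can be removed by Taylor expansion. What remains depends only on the pairs $(u\bmod q,\bar u)$. As a matrix in these pairs it has norm $\ls(qJ)^{d/2}$, by Plancherel's theorem and the large sieve, since $\beta(N/J)^2=\pm1/J$ when $J>1$. By Lemma \ref{L2} (i), each pair comes from $\ls(N/H)^{d-2}$ points of the sphere. This proves \eqref{sphere}.

Put $L=(\rho_1\cdots\rho_k)^{-1/d}$, $\eta=(8k^2+8)/d$ and $K_{ij}=(\rho_i\rho_j)^{-1/d}L^\eta\leq L^2$. Call $ij$ \emph{dense} if $K_{ij}\leq N$, and \emph{sparse} otherwise. For each dense pair, majorize $\sigma_{ij}$ by \eqref{prime} with $K\asymp K_{ij}$. For each sparse pair, note that $\sigma_{ij}\leq N^2\leq K_{ij}^2\leq L^4$.

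Consider the terms in which the largest height of a non-zero frequency is $\asymp h$ and occurs at the pair $ij$. By \eqref{freq}, $h\gs K_{ij}$, and their total weight, including the sparse factors, is $\ls(L^2h)^{k^2}$. Applying \eqref{sphere} with the other variables fixed and summing over dyadic $h$, we find that they contribute
\[\ls\sum_{h\gs K_{ij}}(L^2h)^{k^2}h^{2-d/2}(\rho_i\rho_j)^{-1/2}\ls L^{4k^2+4-\eta d/2}=1.\]
In the term where all frequencies vanish, each variable occurs in at most $k-1$ factors. Finner's generalization of H\"older's inequality \cite{F} bounds the mean of their product by the product of their $L^{k-1}$ norms. Therefore
\[\E\prod_{i<j}\sigma_{ij}\ls\prod_{\text{dense}}K_{ij}\prod_{\text{sparse}}\bigl(1+\E\,\sigma_{ij}^{k-1}\bigr)^{1/(k-1)}.\]

Let $Z_{ij}=\rho_i\rho_j$ for dense pairs, $Z_{ij}=\rho_i\rho_j(1+\E\,\sigma_{ij})$ for sparse pairs, and $Z=\prod Z_{ij}$. Since $k-1\leq2(k-2)$, we get
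\[A_\la(1_{E_1},\dots,1_{E_k})(x)^{k-1}\ls Z\prod_{i<j}K_{ij}^{2(k-2)}=Z\,L^{(k-1)(k-2)(2+k\eta)}.\]
As $Z_{ij}\ls L^4\rho_i\rho_j$, we have $Z\ls L^{-(k-1)(d-2k)}$. So the right side is $\ls Z^\gamma$ with $\gamma=1-(k-2)(2+k\eta)/(d-2k)$. Finally, $Z_{ij}\ls A_*1_{E_i}(x)A_*1_{E_j}(x)+A_*^{ij}(1_{E_i},1_{E_j})(x)$.
\end{proof}

\section{Examples}\label{Sex}

\subsection{Necessity in Theorem \ref{T1}}
We adapt the example of \cite{CLM} so that it also covers $r\leq1$. Let $p_1\leq d/(d-2)$, $f_1=1_{\{0\}}$ and $f_2(z)=|z|^{-d/p_2}1[1\leq|z|\leq2^J]$. Let $w(x)$ count the $z$ with $Y(x,0,z)\in\N a$. On a large dyadic annulus $|x|\asymp N$ we have $\sum w\gs N^{2d-4}$ by \eqref{kit}, and $\sum w^2\ls N^{3d-8}$ by \eqref{apex}. So $w(x)\gs N^{d-4}$ at $\gs N^d$ points. If $N\leq c2^J$, then at these points
\[A_*(f_1,f_2)(x)\gs N^{2-d-d/p_2}\geq N^{-d/r}.\]
Thus $\|A_*(f_1,f_2)\|_r\gs J^{1/r}$, while $\|f_2\|_{p_2}\ls J^{1/p_2}$. Letting $J\to\infty$ shows that \eqref{goal} fails. \qed

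\subsection{Proof of Theorem \ref{T2} (ii)}
Let $g_{ij}=(v_i-v_1)\cdot(v_j-v_1)$ for $i,j\in\{0,2,\dots,k\}$. Let $\la=N$ be a large integer and $s=\lfloor cN^2\rfloor$, with $c>0$ small. In $\Z^d=\Z^5\times\Z^{d-5}$ take
\[E_1=\{(u,0):|u|^2=s\},\qquad E_j=\{(0,w):|w|^2=N^2g_{jj}-s\}\quad(2\leq j\leq k).\]
Then $|E_1|\asymp N^3$ and $|E_j|\asymp N^{d-7}$, and every point of $E_1$ is at the correct distance from every point of $E_j$.

Fix $y_1=(u,0)\in E_1$ and $u'\in\Z^5$ with $|u'|^2\leq s$. The points $x=(u',w_0)$, $y_1$ and $y_j=(0,w_j)$ form a copy of $N\Delta$ exactly when $w_0,w_2,\dots,w_k$ have a certain integral Gram matrix, which is $N^2(g_{ij})+O(s)$. In that case $y_j\in E_j$. By \eqref{kit} in dimension $d-5$, there are $\gs\mathcal N:=N^{k(d-k-6)+8}$ copies of $N\Delta$ in $B\times E_1\times\cdots\times E_k$, for a suitable $B$. Hence there is $X\subs B$ such that $\gs\mathcal N$ copies have $x\in X$, and
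\[A_\la(1_{E_1},\dots,1_{E_k})\gs N^{-k(d-k-1)}\mathcal N/N^d=N^{8-5k-d}\quad\text{on }X.\]

We claim that $|X|\gs N^{d-O_k(1/d)}$. Let $\mu(x)$ count the $y\in E_1$ with $|x-y|=N|v_1|$. For $y\in E_1$, the points $y'\in E_1$ with $\langle y'-y\rangle\asymp h$ have the form $y+qv$ with $q\ls N/h$ and $|v|\ls h$. By Lemma \ref{L2} (i) in $\Z^5$ there are $\ls Nh^2$ of them. So $\sum_{y'\neq y}\langle y'-y\rangle^{-1}\ls N^2$, and Lemma \ref{L2} (ii) gives $\sum_x\mu(x)^2\ls N^{d+2}$.

Now count the copies with $x\in X$ by removing, one at a time, the $\binom k2$ edges that do not contain $y_1$. For each edge use \eqref{prime} with $K\asymp N^\eta$, where $\eta=2(k^2+6k)/d$, and apply Lemma \ref{L1} (i) with the other vertices fixed. Each step gains a factor $O(N^{\eta-2})$, at the cost of an error $O(N^{kd+3-\eta d/2})=O(\mathcal NN^{-5})$. Therefore
\[\mathcal N\ls N^{(\eta-2)\binom k2}N^{(k-1)(d-7)}\sum_{x\in X}\mu(x)\ls\mathcal N\,N^{\eta\binom k2}(|X|/N^d)^{1/2},\]
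which proves the claim.

Testing \eqref{goal} on the functions $1_{E_j}$ and letting $N\to\infty$ now gives
\[\frac{d-3}{p_1}+7\sum_{j=2}^k\frac1{p_j}\leq d+5k-8+O_k(1/d).\]
The coefficients on the left add up to $d+7k-10$. Thus $\min_j1/p_j\leq1-2(k-1)/d+O_k(d^{-2})$. \qed

\section{Exponential sums and lattice points on spheres}\label{Sapp}

\begin{proof}[Proof of Lemma \ref{L1}]
We use the large sieve in the following form. If every cube of side $1/N$ in $\T^d$ contains at most $M$ of the points $\xi_\nu$, then $\sum_{x\in B}|\sum_\nu c_\nu e(x\cdot\xi_\nu)|^2\ls N^dM\sum_\nu|c_\nu|^2$. So it is enough to bound $M$, which we do one coordinate at a time.

Let $\zeta=b/q+\beta\in\T^j$, with $j\leq2$, have height $H=q\max(1,N^2|\beta|_\infty)\leq N$. Consider the $w\in\Z^j$ in a cube of side $O(N)$ for which $2\zeta\cdot w$ lies in a given arc of length $1/N$. They fall into $O(1)$ groups, within each of which every difference $v$ satisfies $|v|_\infty\leq N/10$ and $\|\zeta\cdot v\|\leq1/(10N)$. Since $|\beta\cdot v|\leq1/(5q)$, this forces
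\[q\mid b\cdot v\qquad\text{and}\qquad|\beta\cdot v|\leq1/N.\]
For $j=1$, each group thus lies in a progression of difference $q$ with $\ls N/H$ terms. This gives (i), using the Cauchy--Schwarz inequality for the second assertion.

For $j=2$, the differences lie in a rectangle of size $O(N)\times O(qN/H)$, and in a lattice of index $q$ that contains $q\Z^2$. So there are $\ls N^2/H$ of them, which gives (ii) when $H(\al,\al')\leq N$. Otherwise one of $H(\al)$, $H(\al')$ exceeds $N^{1/2}$, and we use the case $j=1$ in that variable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\vartheta(\al,\xi)=\sum_{m\in\Z}e^{-\pi m^2/N^2}e(\al m^2+\xi m)$, and let $\al=b/q+\beta$ have height $H$. Poisson summation in residue classes modulo $q$ and the bound for Gauss sums give, with $\zeta=N^{-2}-2i\beta$,
\[
|\vartheta(\al,\xi)|\ls(q|\zeta|)^{-1/2}\sum_{m\in\Z}\bigl|e^{-\pi(\xi-m/q)^2/\zeta}\bigr|\ls NH^{-1/2}\sum_{m\in\Z}e^{-c(N/H)^2(q\xi-m)^2}\ls NH^{-1/2}.
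\]

For (i), translate the cube to the origin and write the sphere as $|u|^2+\xi\cdot u=s$. For real $t$ we have $1[t=0]\leq\int_{-1}^1(1-|\al|)e(\al t)\,d\al$. So the count is $\ls N^d\int_\T H^{-d/2}\,d\al\ls N^{d-2}$.

The count in (ii) is $\ls\iint\prod_j|\vartheta(\al,\theta w_j)|\,d\theta\,d\al$. Put $\rho=N/H\geq1$. Expanding the periodized Gaussians above in Fourier series, we see that the integral in $\theta$ is
\[\ls N^dH^{-d/2}\rho^{-d}\sum_{v\in\Z^d,\ v\cdot w=0}e^{-c'|v|^2/\rho^2}.\]
The lattice in this sum has rank $d-1$, covolume $\langle w\rangle$ and successive minima at least $1$. By Minkowski's second theorem the sum is $\ls\rho^{d-2}+\rho^{d-1}/\langle w\rangle$. The count is therefore
\[\ls\bigl(N^{d-2}+N^{d-1}/\langle w\rangle\bigr)\int_\T H^{2-d/2}\,d\al,\]
and the last integral is $\ls N^{-2}$ for $d\geq9$.
\end{proof}

\end{document}
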